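\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\her}[1]{H_{{#1}^+}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Power}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\begin{document}
\title{Ramsey-like Cardinals without Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
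Strongly Ramsey and super Ramsey cardinals are defined by $\kappa$-powerset preserving embeddings of models closed under ${<}\kappa$-sequences. Gitman asked what remains of their strength when closure is replaced by a lower bound on the cofinality of the height of the model. We show that all of the consistency strength remains. We also show, from optimal hypotheses, that the resulting cardinals need not be Ramsey, and can even fail to satisfy $\kappa\to(\omega_1)^{<\omega}_2$. The ordinal $\omega_1$ is best possible here unless there is an inner model with a measurable cardinal.
\end{abstract}
\maketitle

\section{Introduction}

Many large cardinals below a measurable cardinal can be described by elementary embeddings of small models of set theory, and their strength depends on how closely those models resemble the universe. A \emph{weak $\kappa$-model} is a transitive model $M$ of $\ZFC^-$ with $|M|=\kappa$ and $\kappa\in M$. An elementary embedding $j:M\to N$ into a transitive model is \emph{$\kappa$-powerset preserving} if its critical point is $\kappa$ and $\Power(\kappa)^M=\Power(\kappa)^N$. Gitman \cite{Git11} calls $\kappa$ \emph{weakly Ramsey} if each $A\subseteq\kappa$ belongs to a weak $\kappa$-model that has such an embedding. Requiring $M^{<\kappa}\subseteq M$ gives the \emph{strongly Ramsey} cardinals, and requiring $M\prec\her\kappa$ as well gives the \emph{super Ramsey} cardinals.

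The main theorem of \cite{Git11} arranges these notions in a hierarchy. In its upper part, a measurable cardinal is a super Ramsey limit of super Ramsey cardinals, and each of these is a limit of strongly Ramsey cardinals. A strongly Ramsey cardinal is in turn Ramsey and a limit of the completely Ramsey cardinals of Feng \cite{Fen90}. Weakly Ramsey cardinals, on the other hand, can exist in $L$. So closure is responsible for a large jump in strength. The hierarchy has since been refined in \cite{HS18,NW19,HL21,GS23}, in particular by varying the amount of closure.

\begin{definition}
Let $\mu\leq\kappa$ be regular and uncountable. The cardinal $\kappa$ is \emph{${<}\mu$-closed Ramsey} if each $A\subseteq\kappa$ belongs to a weak $\kappa$-model $M$ with $M^{<\mu}\subseteq M$ that has a $\kappa$-powerset preserving embedding.\footnote{These are the $\mathbf T^\kappa_\mu$-Ramsey cardinals of Holy and L\"ucke \cite{HL21}.}
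\end{definition}

Countable closure is already enough for Gitman's proofs about strongly Ramsey cardinals. She asked whether one still gets more strength than a Ramsey cardinal from the bare assumption that $(\kappa^+)^M$ has uncountable cofinality \cite[Question 3.12]{Git11}.\footnote{Numbers refer to the arXiv version of \cite{Git11}. If $\kappa$ is the largest cardinal of $M$, then $(\kappa^+)^M$ means the height of $M$.} She showed that one does when $2^\kappa=\kappa^+$ holds in the target model. We know of no later progress on the question. We will treat it at every level of the hierarchy.

\begin{definition}
Let $\mu\leq\kappa$ be regular and uncountable. The cardinal $\kappa$ is \emph{$\mu$-cofinally Ramsey} if each $A\subseteq\kappa$ belongs to a weak $\kappa$-model $M$ with $\cf((\kappa^+)^M)\geq\mu$ that has a $\kappa$-powerset preserving embedding. It is \emph{cofinally super Ramsey} if this holds for $\mu=\kappa$ with $M\prec\her\kappa$.
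\end{definition}

Our results are collected in the next theorem, where $K$ is the Dodd--Jensen core model.

\begin{theorem}\label{th:main}
Let $\mu\leq\kappa$ be regular and uncountable.
\begin{itemize}
\item[(1)] A $\mu$-cofinally Ramsey cardinal is a weakly Ramsey limit of weakly Ramsey cardinals.
\item[(2)] Suppose there is no inner model with a measurable cardinal. If $\kappa$ is $\mu$-cofinally Ramsey, then it is ${<}\mu$-closed Ramsey in $K$. If $\kappa$ is cofinally super Ramsey, then it is super Ramsey in $K$.
\item[(3)] Suppose there is no inner model with a measurable cardinal. If $\kappa$ is $\mu$-cofinally Ramsey, then it is $\omega_1$-iterable, and $\kappa\to(\delta)^{<\omega}_2$ for all $\delta<\omega_1$.
\item[(4)] If $\kappa$ is ${<}\mu$-closed Ramsey, then there is a forcing extension in which $\mu$ is regular, $\kappa$ is $\mu$-cofinally Ramsey, $2^\alpha=\alpha^{++}$ for all inaccessible $\alpha<\kappa$, and
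$$\kappa\not\to(\omega_1)^{<\omega}_2.$$
In particular, no cardinal $\leq\kappa$ is Ramsey or $\omega_1$-Erd\H os there. If $\kappa$ is super Ramsey, then it can be kept cofinally super Ramsey.
\end{itemize}
\end{theorem}

The diagram shows the direct implications. By Theorem \ref{th:main}, the two entries in each of the first three columns are equiconsistent, and no entry of the second row implies any entry of the first.
{\small
$$\begin{array}{ccccccc}
\text{super Ramsey}&\to&\text{strongly Ramsey}&\to&{<}\omega_1\text{-closed Ramsey}&\to&\text{Ramsey}\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\text{cofinally}&\to&\kappa\text{-cofinally}&\to&\omega_1\text{-cofinally}&\to&\text{weakly}\\
\text{super Ramsey}&&\text{Ramsey}&&\text{Ramsey}&&\text{Ramsey}
\end{array}$$}

Thus the answer to Gitman's question is yes for consistency strength, which we compute exactly, and no for direct implication. Statement (4) is optimal in three respects. Its hypothesis cannot be lowered in consistency strength, by (2). The value $\alpha^{++}$ cannot be replaced by $\alpha^+$, by Proposition \ref{prop:gch}. By (3), the ordinal $\omega_1$ cannot be replaced by a countable ordinal without an inner model with a measurable cardinal. We have not decided whether (3) holds outright (Question \ref{q:iterable}).

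Statement (1) is proved in Section \ref{sec:zfc}. Statements (2) and (3) are proved in Section \ref{sec:K}; the former extends the theorem of Gitman and Welch \cite{GW11} that strongly Ramsey and super Ramsey cardinals are downward absolute to $K$. Section \ref{sec:frames} introduces a forcing that destroys $\kappa\to(\omega_1)^{<\omega}_2$, and Section \ref{sec:forcing} uses it to prove (4).

\section{Embeddings, ultrafilters and filtrations}\label{sec:prelim}

In this section, we put the embeddings into a convenient form. The theory $\ZFC^-$ includes Collection and the well-ordering principle. An \emph{$M$-ultrafilter} on $\kappa$ is an ultrafilter $U$ on $\Power(\kappa)^M$ that contains the tails and is normal for functions in $M$. It is \emph{weakly amenable} if $U\cap x\in M$ whenever $x$ has size $\kappa$ in $M$. It is \emph{$1$-good} if, in addition, its ultrapower is well-founded, and \emph{$\omega_1$-good} if all of its countable iterated ultrapowers are. A cardinal $\kappa$ is \emph{$\omega_1$-iterable} if each subset of $\kappa$ belongs to a weak $\kappa$-model with an $\omega_1$-good ultrafilter.

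We take the following facts from \cite[Sections 2 and 3]{Git11}. A weak $\kappa$-model has a $\kappa$-powerset preserving embedding exactly when it has a $1$-good ultrafilter, and then the ultrapower map is such an embedding. Weakly Ramsey cardinals are inaccessible, and indeed weakly compact. Finally, $M$ may always be replaced by $\her\kappa^M$.

Call $(M,U)$ a \emph{good pair} if $M$ is a weak $\kappa$-model, $V_\kappa\in M$, every set has size at most $\kappa$ in $M$, and $U$ is a $1$-good $M$-ultrafilter. By the facts above, all the properties in the introduction can be witnessed by good pairs. If $j:M\to N$ is the ultrapower map of a good pair and $W=j(V_\kappa)$, then
$$V_\kappa\prec W\models\ZFC,\qquad M=\her\kappa^W,$$
and $\kappa$ is weakly compact in $W$. The next observation will be used often.

\begin{lemma}\label{le:cover}
Suppose $\kappa$ is inaccessible and $N$ is a transitive model of $\ZFC^-$ with $V_\kappa\in N$. A sequence of length less than $\kappa$ belongs to $N$ whenever its range is contained in a set of size at most $\kappa$ in $N$.
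\end{lemma}
\begin{proof}
The sequence is the composition of a function on $\kappa$ from $N$ with an element of $V_\kappa$.
\end{proof}

\begin{lemma}\label{le:chain}
If $\kappa$ is ${<}\mu$-closed Ramsey, then for every $A\in\her\kappa$ there is a good pair $(M,U)$ such that $M$ is the union of an increasing chain $\la m_\xi\mid\xi<\mu\ra$ of transitive sets with $A,V_\kappa\in m_0$, $m_\xi\in M$ and $m_\xi\prec M$. If $\mu=\kappa$ and $\kappa$ is super Ramsey, we can also have $M\prec\her\kappa$.
\end{lemma}
\begin{proof}
Take a good pair $(M^*,U^*)$ with $A\in M^*$ and $M^*$ closed under ${<}\mu$-sequences. By the L\"owenheim--Skolem theorem in the corresponding model $W$, each element of $M^*$ lies in a transitive $m\prec M^*$ with $m\in M^*$. Choose such an $m_\xi$ containing $A$, $V_\kappa$ and $\la(m_\zeta,U^*\cap m_\zeta)\mid\zeta<\xi\ra$. Let $M$ be the union and let $U=U^*\cap M$. Then $U$ is weakly amenable, and its ultrapower embeds into that of $U^*$.
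\end{proof}

By Lemma \ref{le:cover}, any such $M$ is closed under ${<}\mu$-sequences. Hence $U$ is countably complete, and so all its iterated ultrapowers are well-founded \cite[Section 19]{Kan03}. The height of $M$ has cofinality $\mu$.

We will have to build generic filters over models that are not closed under $\omega$-sequences. For this we use a variant of the diagonalization criterion of Gitman and Johnstone (see \cite[Section 3]{CG15}). With $\mu$ fixed, call a transitive model $N$ of $\ZFC^-$ \emph{$\nu$-filtered} if it is the union of an increasing sequence $\la Y_\xi\mid\xi<\mu\ra$ whose proper initial segments belong to $N$ and whose terms have size at most $\nu$ in $N$. A poset is \emph{${\leq}\nu$-strategically closed} if, in the game of building a descending sequence of length $\nu+1$, the player who moves at even and limit stages has a strategy that always provides a move.

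\begin{lemma}\label{le:diag}
Suppose $N$ is $\nu$-filtered and $\mu\leq\nu$. Then every set-generic extension of $N$ is $\nu$-filtered. If $\mathbb R\in N$ is ${\leq}\nu$-strategically closed in $N$, then every condition of $\mathbb R$ belongs to an $N$-generic filter.
\end{lemma}
\begin{proof}
For the first claim, replace $Y_\xi$ by the set of values of the names in $Y_\xi$. For the second, fix in $N$ a strategy and a well-ordering of $\mathbb R$. The intersection $D_\xi$ of the dense open sets in $Y_\xi$ is dense. Play $\mu$ rounds below the given condition, letting the opponent choose in round $\xi$ the least available element of $D_\xi$. Each proper initial segment of the play is defined in $N$ from an initial segment of the filtration, so the strategy applies to it. The play generates the desired filter.
\end{proof}

\section{The large cardinal hierarchy}\label{sec:zfc}

In this section, we see how much reflection the cofinality assumption gives in $\ZFC$. First we recall what closure gives. Let $(M,U)$ be a good pair with $M^\omega\subseteq M$, and let $c:[X]^{<\omega}\to2$ be in $M$ with $X\in U$. For each $n$, some set in $U$ is homogeneous for $c\res[X]^n$ \cite[Lemma 3.6]{Git11}, and the intersection of these sets is in $U$. By induction, $U$ avoids all of Feng's ideals as computed in $N$. So a ${<}\omega_1$-closed Ramsey cardinal is a Ramsey limit of completely Ramsey cardinals, as in \cite[Theorem 3.13]{Git11}.

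The next proposition is essentially Gitman's partial answer to her question.

\begin{proposition}\label{prop:gch}
If $\kappa$ is $\mu$-cofinally Ramsey and $2^\alpha=\alpha^+$ for all inaccessible $\alpha<\kappa$, then $\kappa$ is ${<}\mu$-closed Ramsey.
\end{proposition}
\begin{proof}
Let $(M,U)$ be a good pair whose height $\theta$ has cofinality at least $\mu$. Since $2^\kappa=\kappa^+$ in $W$, the model $M$ is the union of an increasing $\theta$-chain of its elements. Any fewer than $\mu$ elements of $M$ lie in one member of the chain, and Lemma \ref{le:cover} applies.
\end{proof}

With no assumption on the continuum function, we can still use a tree argument of the kind introduced in \cite{GW11}.

\begin{theorem}\label{th:limit}
An $\omega_1$-cofinally Ramsey cardinal is a limit of weakly Ramsey cardinals.
\end{theorem}
\begin{proof}
Let $(M,U)$ be a good pair whose height has uncountable cofinality, with ultrapower map $j:M\to N$. It suffices to show that $\kappa$ is weakly Ramsey in $N$. Fix $A\subseteq\kappa$ in $M$. As in Lemma \ref{le:chain}, choose transitive $m_n\prec M$ in $M$ with $A,\kappa\in m_0$ and $m_n,U\cap m_n\in m_{n+1}$. Their heights are bounded by some ordinal $\eta\in M$.

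In $N$, consider the triples $(m,u,\rho)$ such that:
\begin{itemize}
\item[(a)] $m\in M$ is transitive, $A,\kappa\in m\prec M$, and $u$ is an $m$-ultrafilter;
\item[(b)] $\rho$ maps the ordinal-valued functions on $\kappa$ in $m$ into $j(\eta)$, and $\rho(g)<\rho(h)$ whenever $\{\alpha\mid g(\alpha)<h(\alpha)\}\in u$.
\end{itemize}
They form a set in $N$, because $j(\eta)$ has size at most $j(\kappa)$ there and $W\in N$. Say that $(m',u',\rho')$ follows $(m,u,\rho)$ if $m,u\in m'$, $u\subseteq u'$ and $\rho\subseteq\rho'$. Let $\rho_n(g)=j(g)(\kappa)$ for $g\in m_n$. Since $j\res m_n\in N$, the triples $(m_n,U\cap m_n,\rho_n)$ belong to $N$, and each follows the previous one. By absoluteness of well-foundedness, $N$ also has an infinite sequence of this kind. Its union gives a weak $\kappa$-model of $N$ containing $A$, together with a weakly amenable ultrafilter. The union of the maps $\rho$ shows that the ultrapower is well-founded.
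\end{proof}

This proves Theorem \ref{th:main}(1).

\section{The core model}\label{sec:K}

Throughout this section, we assume that there is no inner model with a measurable cardinal. We present $K=L[E]$ as in \cite{Zem02}. So a measure is indexed at the height of the level that it measures, and its critical point is the largest cardinal of that level. We write $K|\beta$ for $J^E_\beta$ without its top predicate. The following standard facts will be used; see \cite{Dod82,Zem02}.
\begin{itemize}
\item[(K1)] $K$ is a definable inner model of $\ZFC+\mathrm{GCH}$ whose levels are sound mice. If $\kappa$ is inaccessible, then $V_\kappa$ has no inner model with a measurable cardinal, and $K^{V_\kappa}=K|\kappa=K\cap V_\kappa$.
\item[(K2)] Every uncountable set of ordinals is covered by a set in $K$ of the same size. If $\kappa$ is weakly compact, then $(\kappa^+)^K=\kappa^+$ (see also \cite[Theorem 3.1]{SS99}).
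\item[(K3)] A premouse is a mouse if and only if all countable premice that embed elementarily into it are mice, and this property of countable premice is absolute to $V_\kappa$ for inaccessible $\kappa$. An active premouse is a mouse if its proper initial segments are mice and its top measure is countably complete and is its only total measure.
\item[(K4)] If $\kappa$ is inaccessible, then a mouse that extends $K|\kappa$, projects to at most $\kappa$ and is sound above $\kappa$ is a level of $K$ (compare \cite[Lemma 3.5]{GSS06}). Such levels are cofinal in $(\kappa^+)^K$.
\end{itemize}

Fix a good pair $(M,U)$ whose height $\theta$ has uncountable cofinality. Let $j:M\to N$ and $W$ be as before, and put $S=K|\kappa$, so that $j(S)=K^W$. Facts (K1)--(K4) hold in $W$, since $V_\kappa\prec W$.

\begin{lemma}\label{le:K}
We have $\theta=(\kappa^+)^{K^W}$ and $K^W|\theta=K|\theta$. Moreover:
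\begin{itemize}
\item[(1)] every countable sequence of elements of $K|\theta$ belongs to $M$;
\item[(2)] if $R\subseteq S^n\times S$ is in $K|\theta$ and $a\in K^W$, then $\{\vec z\in S^n\mid(\vec z,a)\in j(R)\}$ is in $K|\theta$.
\end{itemize}
In particular, $U\cap K|\theta$ is a countably complete weakly amenable $K|\theta$-ultrafilter.
\end{lemma}
\begin{proof}
The first equation is (K2) in $W$. Let $P$ be a level of $K^W$ of height between $\kappa$ and $\theta$ that projects to $\kappa$. Then $P\in M$ extends $S$. Any elementary embedding of a countable premouse into $P$ belongs to $M$ by Lemma \ref{le:cover}. So that premouse is a mouse in $W$, hence in $V_\kappa$, hence in $V$. By (K3) and (K4), $P$ is a level of $K$. This gives the second equation.

For (1), the sequence is contained in $K|\gamma$ for some $\gamma<\theta$, and Lemma \ref{le:cover} applies. For (2), note that $R\cap x\in S$ for all $x\in S$. By elementarity, $j(R)\cap x\in K^W$ for all $x\in K^W$. So the set in question is a subset of $S^n$ in $K^W$, and therefore lies in $K|\theta$. Countable completeness follows from (1), and weak amenability follows from (2) with $a=\kappa$.
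\end{proof}

\begin{theorem}\label{th:K}
If $\kappa$ is $\mu$-cofinally Ramsey, then it is ${<}\mu$-closed Ramsey in $K$. If it is cofinally super Ramsey, then it is super Ramsey in $K$.
\end{theorem}
\begin{proof}
Fix $A\subseteq\kappa$ in $K$. We can choose $(M,U)$ with $\cf(\theta)\geq\mu$ and with $\theta$ so large that $A\in K|\theta$. Let $C$ be the set of all $\beta\in(\kappa,\theta]$ with $\omega\beta=\beta$ such that, for every $x\in K|\beta$, the set $x$ has size at most $\kappa$ in $K|\beta$ and $U\cap x\in K|\beta$. By Lemma \ref{le:K}, $C$ contains $\theta$ and is closed and unbounded below $\theta$.

\begin{sublemma}\label{sub:mouse}
If $\beta\in C$, then $K|\beta\prec K|\theta$, and $P_\beta=(K|\beta,U\cap K|\beta)$ is a mouse.
\end{sublemma}
\begin{proof}
Let $Y=\{j(g)(\kappa)\mid g:\kappa\to S,\ g\in K|\beta\}$. Since $K|\beta$ contains the Skolem functions of $S$, we have $Y\prec K^W$. Also $\kappa+1\subseteq Y$. So $Y\cap K|\theta$ is a transitive elementary substructure of $K|\theta$, and hence equals some $K|\gamma$. By amenability, $Y$ and $K|\beta$ have the same subsets of $\kappa$. Both $K|\beta$ and $K|\gamma$ have $\kappa$ as their largest cardinal, so $\gamma=\beta$.

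The collapse of $Y$ is the image of $S$ in the ultrapower of $K|\beta$ by $U$. Its measure sequence agrees with $E$ below $\beta$. It has no measure at $\beta$, since $S$ has no measurable cardinals. Thus $P_\beta$ is coherent, and so it is a premouse. It is a mouse by (K3).
\end{proof}

Choose $\beta_0\in C\cap\theta$ with $A\in K|\beta_0$. Let $\la\beta_\xi\mid\xi<\mu\ra$ list the first $\mu$ elements of $C\setminus\beta_0$, and let $\beta\in C$ be their supremum. For $\gamma<\beta$, the set $C\cap\gamma$ is uniformly computed from $K|\gamma$ and $U\cap K|\gamma$. Therefore $\xi\mapsto\beta_\xi$ is $\Sigma_1$ over $P_\beta$ in the parameter $\beta_0$. Using the least surjections of $\kappa$ onto the $K|\beta_\xi$, we obtain a $\Sigma_1$ map from $\mu\times\kappa$ onto $P_\beta$. So $\rho_1(P_\beta)\leq\kappa$.

Next, consider the $\Sigma_1$-hull in $P_\beta$ of the ordinals below $\kappa$ and the standard parameter. It contains $\kappa$, which is the union of any member of $U$. So it is transitive, and equals some $K|\gamma$. Some subset of $\kappa$ that is not in $P_\beta$ is definable over $(K|\gamma,U\cap K|\gamma)$. If $\gamma<\beta$, this structure is an element of $P_\beta$, which is impossible. Thus $P_\beta$ is sound above $\kappa$, and by (K4) it is a level of $K$.

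So $(K|\beta,U\cap K|\beta)$ is a good pair in $K$, and $A\in K|\beta$. Since $\cf(\beta)=\mu$, Lemma \ref{le:cover}, applied in $K$, shows that $K|\beta$ is closed under ${<}\mu$-sequences there.

Finally, suppose $M\prec\her\kappa$. By (K2)--(K4), $K|\kappa^+=\her\kappa^K$ is definable over $\her\kappa$. Hence $K|\theta=M\cap K|\kappa^+$ is elementary in $\her\kappa^K$, and so is $K|\beta$ by Lemma \ref{sub:mouse}.
\end{proof}

This proves Theorem \ref{th:main}(2). For the next theorem, recall that the product ultrafilters are defined by putting $B\in U^{n+1}$ if $\{\vec\alpha\mid\{\beta\mid(\vec\alpha,\beta)\in B\}\in U\}\in U^n$.

\begin{theorem}\label{th:iterable}
If $(M,U)$ is a good pair whose height has uncountable cofinality, then $U$ is $\omega_1$-good.
\end{theorem}
\begin{proof}
We first use covering to separate the variables of a function in $M$.

\begin{sublemma}\label{sub:variables}
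For each $g:\kappa^n\to\kappa$ in $M$ there are $F:\kappa\to S$ in $M$ and $h:S^n\to\kappa$ in $K|\theta$ such that $g(\alpha_1,\dots,\alpha_n)=h(F(\alpha_1),\dots,F(\alpha_n))$ for $U^n$-almost all tuples.
\end{sublemma}
\begin{proof}
We argue by induction, the case $n=0$ being trivial. Let $g:\kappa^{n+1}\to\kappa$. The function $\vec\alpha\mapsto j(g)(\vec\alpha,\kappa)$ on $\kappa^n$ belongs to $W$. By (K2) in $W$, its range is contained in the range of some $e:\kappa\to j(\kappa)$ in $K^W$. Write $e=j(F')(\kappa)$ with $F':\kappa\to S$ in $M$, and let $g'(\vec\alpha)$ be the least $\xi$ with $e(\xi)=j(g)(\vec\alpha,\kappa)$. Then $g'\in M$ by powerset preservation. For every $\vec\alpha$, we have $g(\vec\alpha,\beta)=F'(\beta)(g'(\vec\alpha))$ for $U$-almost all $\beta$. Apply the inductive hypothesis to $g'$ to obtain $F''$ and $h'$, and put $F(\beta)=(F'(\beta),F''(\beta))$. Let $h$ send $((x_1,y_1),\dots,(x_{n+1},y_{n+1}))$ to $x_{n+1}(h'(y_1,\dots,y_n))$ when this is an ordinal, and take the value $0$ otherwise.
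\end{proof}

Suppose that some countable iterate is ill-founded. By the usual representation of iterated ultrapowers \cite[Section 19]{Kan03}, there are a countable ordinal $\delta$, finite sets $a_0\subseteq a_1\subseteq\cdots\subseteq\delta$, and ordinal-valued functions $g_k\in M$ on $\kappa^{a_k}$ such that $g_{k+1}(\vec\alpha)<g_k(\vec\alpha\res a_k)$ for almost all $\vec\alpha\in\kappa^{a_{k+1}}$. The ranges of the $g_k$ have a common bound below $\theta$. So we may assume instead that the $g_k$ map into $\kappa$ and descend in a well-ordering $\lhd\in K|\theta$ of $\kappa$.

Let $F_k$ and $h_k$ be given by Lemma \ref{sub:variables} for $g_k$, and put $\bar F_k(\alpha)=\la F_0(\alpha),\dots,F_k(\alpha)\ra$. Call a relation $R\subseteq S^n$ in $K|\theta$ \emph{$k$-large} if it contains $(\bar F_k(\alpha_1),\dots,\bar F_k(\alpha_n))$ for $U^n$-almost all tuples. For example, the set $R_k$ of all tuples $\la z_\nu\mid\nu\in a_{k+1}\ra$ from $S^{k+2}$ satisfying
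$$h_{k+1}(\la z_\nu(k+1)\mid\nu\in a_{k+1}\ra)\lhd h_k(\la z_\nu(k)\mid\nu\in a_k\ra)$$
is $(k+1)$-large. If $R\subseteq S^{n+1}$ is $k$-large, then so is
$$R'=\{\vec z\in S^n\mid(\vec z,j(\bar F_k)(\kappa))\in j(R)\},$$
by Lemma \ref{le:K}(2) and the definition of $U^{n+1}$. Let $\mathcal R$ be the countable family obtained by closing the pairs $(R_k,k+1)$ under $(R,k)\mapsto(R',k)$.

We recursively choose $y_\nu:\omega\to S$ for $\nu<\delta$ so that
$$(y_{\nu_1}\res(k+1),\dots,y_{\nu_n}\res(k+1))\in R$$
whenever $(R,k)\in\mathcal R$ has arity $n$ and $\nu_1<\dots<\nu_n$. For $n=0$ this is just largeness. At step $\nu$, each requirement with $\nu_n=\nu$ asks that $y_\nu\res(k+1)$ lie in a section $B$ of some $R$. The requirement for $R'$ has already been met, so $j(\bar F_k)(\kappa)\in j(B)$. These countably many sections are in $K|\theta$, so by Lemma \ref{le:K}(1) they can be listed in $M$. Hence $M$ contains the tree of finite sequences from $S$ that violate none of the requirements. The image of this tree under $j$ has the infinite branch $\la j(F_k)(\kappa)\mid k<\omega\ra$. So the tree has no rank function in $M$, and we let $y_\nu$ be a branch through it.

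Now the ordinals $h_k(\la y_\nu(k)\mid\nu\in a_k\ra)$ form a $\lhd$-descending sequence, which is a contradiction.
\end{proof}

Suppose further that $c:[\kappa]^{<\omega}\to2$ is in $M$ and $\delta<\omega_1$. In the $\delta$th iterate, the first $\delta$ critical points form a homogeneous set for the image of $c$. By Silver's absoluteness argument, the iterate itself contains a homogeneous set of order type $\delta$, and by elementarity $c$ has one too. This completes the proof of Theorem \ref{th:main}(3).

\begin{question}\label{q:iterable}
Does $\ZFC$ prove that every $\omega_1$-cofinally Ramsey cardinal is $\omega_1$-iterable, or at least that it satisfies $\kappa\to(\omega)^{<\omega}_2$?
\end{question}

\section{Frames}\label{sec:frames}

We now drop the assumption of the previous section. We introduce a combinatorial witness to $\kappa\not\to(\omega_1)^{<\omega}_2$, and a forcing that adds one. The witness is a set of sequences, each of which points at every inaccessible coordinate to another sequence from the set. Indiscernibles produce infinite chains of such pointers, and we will forbid these from occurring too often.

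A \emph{word} of length $\gamma$ is defined recursively to be a function $t$ on $\gamma$ such that $t(\alpha)$ is a word of length $\alpha$ when $\alpha$ is inaccessible, and $t(\alpha)\in2$ otherwise. If $\delta>\gamma$ is inaccessible, then the set of words of length $\gamma$ belongs to $V_\delta$. For words of the same limit length, $t=^*u$ means that they agree on a final segment. The \emph{splice} $t*_\beta u$ is the word that agrees with $t$ below $\beta$ and with $u$ from $\beta$ on. For a set $T$ of words, $T\res\beta=\{t\res\beta\mid t\in T\}$.

\begin{definition}
Let $T$ be a set of words of length $\gamma$. A \emph{tower} in $T$ consists of a set $I\subseteq\gamma$ of inaccessible cardinals of order type $\omega_1$ and words $x_n$ of length $\sup I$, for $n<\omega$, such that $x_n\res\beta\in T\res\beta$ for all $\beta<\sup I$, and
$$x_n(\alpha)=^*x_{n+1}\res\alpha\qquad\text{for all }\alpha\in I\text{ and }n<\omega.$$
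We call $T$ a \emph{frame} of height $\gamma$ if it is nonempty and:
\begin{itemize}
\item[(F1)] $t*_\beta u\in T$ whenever $t,u\in T$ and $\beta<\gamma$ is not inaccessible;
\item[(F2)] if $t\in T$ and $\alpha<\gamma$ is inaccessible, then $t(\alpha)=^*u\res\alpha$ for some $u\in T$, but $t(\alpha)\neq^*t\res\alpha$;
\item[(F3)] there is no tower in $T$.
\end{itemize}
\end{definition}

Restrictions of frames are frames. Being a frame of height at most $\kappa+1$ is absolute between models that have the same $V_\kappa$ and in which $\kappa$ is inaccessible, since every possible tower lies in $V_\kappa$.

\begin{lemma}\label{le:erdos}
If there is a frame of height $\kappa$, then $\kappa\not\to(\omega_1)^{<\omega}_2$.
\end{lemma}
\begin{proof}
Let $T$ be the frame. Suppose toward a contradiction that $\delta\leq\kappa$ is least with $\delta\to(\omega_1)^{<\omega}_2$. Then $\delta$ is $\omega_1$-Erd\H os. So it is inaccessible, and every structure $(V_\delta,\in,R)$ has a good set of indiscernibles of order type $\omega_1$. This is a set $I\subseteq\delta$ of inaccessible cardinals such that, for each $\alpha\in I$, the set $I\setminus\alpha$ is indiscernible over parameters from $V_\alpha$ (see \cite{Bau77} and \cite[Ch.~17]{Dod82}).

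Fix $t_\emptyset\in T$. By (F2), we can recursively choose $t_a\in T\res\min a$ for the nonempty finite sets $a$ of inaccessibles below $\delta$, so that
$$t_{\{\alpha\}\cup a}=^*t_a(\alpha)\qquad\text{whenever $\alpha$ lies below every element of $a$}.$$
Take $I$ as above, where $R$ is the map $a\mapsto t_a$ on nonempty sets. If $a,a'\in[I]^{n+1}$ and $\xi<\alpha=\min(a\cup a')$, then $t_a(\xi)\in V_\alpha$, and so $t_a(\xi)=t_{a'}(\xi)$. Therefore $x_n=\bigcup\{t_a\mid a\in[I]^{n+1}\}$ is a word of length $\sup I$. For $\alpha\in I$ and $a\in[I]^{n+1}$ above $\alpha$, we have $x_n(\alpha)=t_a(\alpha)=^*t_{\{\alpha\}\cup a}=x_{n+1}\res\alpha$. This is a tower in $T$.
\end{proof}

\begin{definition}
Let $\kappa$ be inaccessible and $J$ nonempty. Apart from a formal largest element, a condition in $\Q(\kappa,J)$ is a triple
$$p=(\gamma^p,T^p,\la b^p_i\mid i\in s^p\ra).$$
Here the \emph{height} $\gamma^p<\kappa$ is not inaccessible, $T^p$ is a frame of height $\gamma^p$, the \emph{support} $s^p\subseteq J$ is nonempty and has size less than $\kappa$, and each $b_i^p\in T^p$. We put $q\leq p$ if:
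\begin{itemize}
\item[(1)] $\gamma^q\geq\gamma^p$, $T^q\res\gamma^p=T^p$, $s^q\supseteq s^p$, and $b_i^q\supseteq b_i^p$ for $i\in s^p$;
\item[(2)] for no inaccessible $\alpha\in[\gamma^p,\gamma^q)$ is there a \emph{path at $\alpha$} in $s^p$, that is, a sequence $\la i_n\mid n<\omega\ra$ from $s^p$ with $b^q_{i_n}(\alpha)=^*b^q_{i_{n+1}}\res\alpha$ for all $n$.
\end{itemize}
\end{definition}

The relation is clearly transitive. An index can be added to the support by assigning it any word in the frame. We write $\Q(J)$ when $\kappa$ is understood. If $Z$ meets $s^p$, then $p\res Z$ is obtained from $p$ by discarding the indices outside $Z$; note that $p\leq p\res Z$.

\begin{lemma}\label{le:complete}
The poset $\Q(J)$ is $\kappa^+$-cc. If $\emptyset\neq Z\subseteq J$, then $\Q(Z)$ is a complete suborder of $\Q(J)$.
\end{lemma}
\begin{proof}
Two conditions with the same frame that agree on their common support are compatible. So the chain condition follows by a $\Delta$-system argument. If $r\in\Q(J)$ extends two conditions of $\Q(Z)$, then so does $r\res Z$.

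Now let $p\in\Q(J)$, and assume by extending it that there is $i_0\in s^p\cap Z$. Given $q\leq p\res Z$ in $\Q(Z)$, add to $q$ each $i\in s^p\setminus Z$ with the word $b_i^p*_{\gamma^p}b^q_{i_0}$. This word is in $T^q$ by (F1). If there were a path in $s^p$ at an inaccessible $\alpha\in[\gamma^p,\gamma^q)$, then replacing its terms outside $Z$ by $i_0$ would give a path in $s^p\cap Z$. So the resulting condition extends both $p$ and $q$.
\end{proof}

\begin{lemma}\label{le:extend}
Suppose $p$ is a condition and $T'$ is a frame whose height $\gamma'\in(\gamma^p,\kappa)$ is not inaccessible. Then $p$ has an extension of height $\gamma'$ with the same support.
\end{lemma}
\begin{proof}
Let $\gamma=\gamma^p$, fix $c\in T'$, and put $T=\{t*_\gamma u\mid t\in T^p,\ u\in T'\}$. Properties (F1) and (F2) are inherited from $T^p$ and $T'$. A tower in $T$ with $\sup I\leq\gamma$ would be a tower in $T^p$. If $\sup I>\gamma$, then discarding $I\cap\gamma$ and replacing $x_n$ by $c*_\gamma x_n$ would give a tower in $T'$. So $T$ is a frame. Extend $b_i^p$ to $b_i^p*_\gamma c$. A path at some $\alpha>\gamma$ would give $c(\alpha)=^*c\res\alpha$, contrary to (F2).
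\end{proof}

Let $\la p_\xi\mid\xi<\eta\ra$ be a descending sequence of limit length $\eta<\kappa$, with heights $\gamma_\xi$, frames $T_\xi$ and supports $s_\xi$. Suppose that $\gamma=\sup_\xi\gamma_\xi$ is not attained and is not inaccessible. The \emph{limit} of the sequence is the following triple. Its height is $\gamma$, its support is $s=\bigcup_\xi s_\xi$, and its word $b_i$ is the union of the words $b_i^{p_\xi}$. Its set $T$ consists of the words $t$ of length $\gamma$ such that $t\res\gamma_\xi\in T_\xi$ for all $\xi$ and $t=^*b_i$ for some $i\in s$.

\begin{lemma}\label{le:limit}
Suppose that $p_\xi$ is the limit of its predecessors for each limit $\xi<\eta$. Suppose also that, for every $\xi$, the words $b_i$ with $i\in s_\xi$ are pairwise different on $[\gamma_\xi,\gamma_{\xi+2})$. Then the limit is a condition extending every $p_\xi$.
\end{lemma}
\begin{proof}
Splicing with any $b_i$ shows that $T\res\gamma_\xi=T_\xi$. The only remaining point that is not immediate is that $T$ has no tower with $\sup I=\gamma$. Suppose it has one. Then $\cf(\eta)=\omega_1$.

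Let $x$ be one of the words of the tower. For each limit $\xi<\eta$, we have $x\res\gamma_\xi\in T_\xi$. So there are $\zeta<\xi$ and $i\in s_\zeta$ such that $x$ agrees with $b_i$ on $[\gamma_\zeta,\gamma_\xi)$. By pressing down on a club of order type $\omega_1$, a single $\zeta$ works for cofinally many $\xi$. For those $\xi$ above $\zeta+2$, the index $i$ is determined by $x\res[\gamma_\zeta,\gamma_{\zeta+2})$. Hence $x=^*b_i$.

So there are indices $i_n$ with $x_n=^*b_{i_n}$. Choose $\zeta<\eta$ such that all $i_n$ lie in $s_\zeta$ and all these agreements hold from $\gamma_\zeta$ on. Then $\la i_n\mid n<\omega\ra$ is a path in $s_\zeta$ at every $\alpha\in I$ above $\gamma_\zeta$. This contradicts the fact that the later conditions extend $p_\zeta$.
\end{proof}

Call an inaccessible $\kappa$ \emph{prepared} if there is a frame of height $\alpha+1$ for every inaccessible $\alpha<\kappa$.

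\begin{lemma}\label{le:closed}
If $\kappa$ is prepared, then there are frames of all heights below $\kappa$, and $\Q(J)$ is ${\leq}\nu$-strategically closed for every $\nu<\kappa$.
\end{lemma}
\begin{proof}
We find a frame of height $\gamma$ by induction, starting with $\{\emptyset\}$. If $\gamma$ is an inaccessible or the successor of one, we use the hypothesis. Suppose $\gamma$ is a singular limit of inaccessibles. Choose a continuous increasing cofinal sequence of length $\cf(\gamma)$ consisting of non-inaccessible ordinals above $\cf(\gamma)$. Build conditions of these heights with a fixed one-element support, using Lemma \ref{le:extend} at successor steps and Lemma \ref{le:limit} at limits and at the end. In all other cases, some interval $[\gamma_0,\gamma)$ with $\gamma_0<\gamma$ contains no inaccessibles. We then extend the words of a frame of height $\gamma_0$ by all possible sequences of bits.

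Here is the strategy. At a successor turn, with current support $s$, use Lemma \ref{le:extend} to raise the height to some non-inaccessible $\gamma'$ above $\nu$ and $|s|$. The interval $[\gamma',\gamma'+|s|]$ contains no inaccessibles. Extend the frame by all sequences of $|s|$ bits, and continue the words with indices in $s$ in pairwise different ways. At a limit turn, play the limit. Its height is above $\nu$ and has cofinality at most $\nu$, so Lemma \ref{le:limit} applies.
\end{proof}

Suppose $\kappa$ is prepared, $|J|\geq2$, and $H\subseteq\Q(J)$ is generic. Then $V_\kappa$ is unchanged and $\kappa$ remains inaccessible. The filter gives words $b_i$ of length $\kappa$, and by density $b_i\neq^*b_{i'}$ for $i\neq i'$. Let $B$ be the set of words $t$ of length $\kappa$ such that $t\res\gamma^p\in T^p$ for all $p\in H$ and $t=^*b_i$ for some $i\in J$. Put
$$T_H=\{t^\frown\la u\ra\mid t,u\in B,\ t\neq^*u\}.$$

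\begin{lemma}\label{le:generic}
In $V[H]$, the set $T_H$ is a frame of height $\kappa+1$, and $T_H\res\gamma^p=T^p$ for all $p\in H$.
\end{lemma}
\begin{proof}
We have $T_H\res\kappa=B$, and splicing shows that $B\res\gamma^p=T^p$. Properties (F1) and (F2) follow. A tower would be bounded below $\kappa$, so it would lie in the ground model and be a tower in some $T^p$.
\end{proof}

\section{Separating cofinality from closure}\label{sec:forcing}

In this section, we prove Theorem \ref{th:main}(4). We add frames at all inaccessibles up to $\kappa$, and lift an embedding $j:M_0\to N$. Destroying a large cardinal property at every stage while keeping a local form of it at the top is an idea that goes back to Kunen \cite{Kun78}; see also \cite{CGHS15}.

The obstacle to lifting is that each generic word has to be continued at coordinate $\kappa$ by a pointer to another generic word. This creates infinite paths, which the conditions forbid. We will index the words by a cardinal $\lambda$ that is regular in $N$ but has cofinality $\omega$ in $V$, and let every path run cofinally through $\lambda$. Then no set of size $\kappa$ in $N$ contains a path. We use the standard facts about lifting embeddings and Easton support iterations found in \cite{Cum10}.

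\begin{theorem}\label{th:forcing}
If $\kappa$ is ${<}\mu$-closed Ramsey, then there is a forcing extension in which $\mu$ is regular, $\kappa$ is $\mu$-cofinally Ramsey, $2^\alpha=\alpha^{++}$ for all inaccessible $\alpha<\kappa$, and there is a frame of height $\kappa+1$. If $\mu=\kappa$ and $\kappa$ is super Ramsey, then $\kappa$ is cofinally super Ramsey in the extension.
\end{theorem}
\begin{proof}
If $\mu<\kappa$, we first add $\mu^+$ Cohen reals. The ultrapower maps from Lemma \ref{le:chain} lift to this small extension and remain $\kappa$-powerset preserving. Their domains are closed under ${<}\mu$-sequences by Lemma \ref{le:cover}. So we may assume that either $\mu=\kappa$ or no cardinal $\leq\mu$ is inaccessible. In the latter case, all the forcing below is ${\leq}\mu$-strategically closed and preserves the regularity of $\mu$.

\medskip\noindent\emph{The ground model embeddings.}
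Let $(M_0,U_0)$ and $\la m_\xi\mid\xi<\mu\ra$ be as in Lemma \ref{le:chain}. Iterate the ultrapower to obtain $j_{0a}:M_0\to M_a$ for $a\leq\omega+1$, and let $\kappa_a=j_{0a}(\kappa)$. Put
$$N=M_{\omega+1},\qquad j=j_{0,\omega+1},\qquad\lambda=\kappa_\omega=\sup_{n<\omega}\kappa_n.$$
For $a\leq\omega$, the cardinal $\kappa_a$ is inaccessible in $N$, and $M_a=\her{\kappa_a}^N$. Let $\X$ be the collection of all $X\in N$ such that $\kappa\subseteq X\subseteq\lambda$ and $|X|^N=\kappa$. This collection is directed under inclusion, and each of its members is bounded in $\lambda$.

\begin{sublemma}\label{sub:pi}
Each $M_n$ with $n<\omega$ is $\kappa$-filtered, and $N$ is $\lambda$-filtered. There is an injection $\pi:\lambda\to\kappa$ such that $\pi(x)=2x$ for $x<\kappa$, and $\pi\res X\in N$ for every $X\in\X$.
\end{sublemma}
\begin{proof}
The restriction of $j_{0a}$ to any element of $M_0$ belongs to $M_a$, and the proper initial segments of $\la m_\xi\mid\xi<\mu\ra$ belong to $M_0$. So the following sets, where $g$ ranges over functions with the appropriate domain, give the filtrations:
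\begin{align*}
Y_{n,\xi}&=\{j_{0n}(g)(\kappa_0,\dots,\kappa_{n-1})\mid g\in m_\xi\},\\
Y_\xi&=\{j(g)(a)\mid g\in m_\xi,\ a\in[\lambda+1]^{<\omega}\}.
\end{align*}
If $e\in Y_{n,\xi}$ is a function on $\kappa$, then its range is contained in $Y_{n,\xi}$, because $\kappa\subseteq m_\xi\prec M_0$. So every set of size $\kappa$ in $M_n$ is contained in some $Y_{n,\xi}$. Also, $M_n$ is closed under ${<}\mu$-sequences by Lemma \ref{le:cover}.

Choose injections $e_{n,\xi}:Y_{n,\xi}\to\kappa$ in $M_n$. For $x\in[\kappa,\lambda)$, let $n$ be least with $x<\kappa_n$, and let $\xi$ be least with $x\in Y_{n,\xi}$. Let $\pi(x)$ be the odd ordinal $2\beta+1$, where $\beta$ is the G\"odel code of $(n,\xi,e_{n,\xi}(x))$. Given $X\in\X$, choose $n$ with $X\subseteq\kappa_n$, and then $\xi$ with $X\cap\kappa_k\subseteq Y_{k,\xi}$ for all $k\leq n$. The map $\pi\res X$ is computed from $X$, the finitely many $\kappa_k$, and $\la e_{k,\zeta}\mid k\leq n,\ \zeta\leq\xi\ra\in M_n$.
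\end{proof}

For $X\in\X$, put $Z_X=\pi[X]$. This is a subset of $\kappa$ in $M_0$.

\medskip\noindent\emph{The forcing.}
We begin with Woodin's fast function forcing $\F$ (see \cite{Ham00}). Its conditions are the partial functions $p$ from $\kappa$ to $\kappa$ of size less than $\kappa$ such that each $\gamma\in\operatorname{dom}p$ is inaccessible, $p[\gamma]\subseteq\gamma$, and $|p\res\gamma|<\gamma$. Let $f$ be the generic function.

Below the condition $\{(\kappa,\lambda)\}$, the poset $j(\F)$ is the product of $\F$ with a poset that is ${\leq}\lambda$-closed in $N$. By Lemma \ref{le:diag}, there is in $V$ an $N$-generic function $f_\tail$ for the second factor. So $j$ lifts in $V[f]$ to
$$j:M_0[f]\to N[f^*],\qquad f^*=f\cup\{(\kappa,\lambda)\}\cup f_\tail.$$
By Easton's lemma, $N[f^*]$ and $N[f]$ have the same $\lambda$-sequences of ordinals. In particular, $\lambda$ is inaccessible in $N[f^*]$, and the lift is $\kappa$-powerset preserving. Every subset of $\kappa$ in $V[f]$ lies in such an $M_0[f]$. Hence $\kappa$ remains regular and weakly Ramsey in $V[f]$, and so it is Mahlo there.

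In $V[f]$, let $\ell(\alpha)$ be the least inaccessible above $\alpha$ that is at least $f(\alpha)$, reading $f(\alpha)$ as $0$ if it is undefined. Thus $j(\ell)(\kappa)=\lambda$. Recursively call $\alpha$ \emph{active} if it is inaccessible and $\ell(\beta)<\alpha$ for all active $\beta<\alpha$. Let $\p$ be the Easton support iteration of length $\kappa$ that forces at each active $\alpha$ with
$$\Q(\alpha,\ell(\alpha))\times\Col(\alpha^+,{<}\ell(\alpha)),$$
and is trivial at the other stages.

The following statements hold by induction on active $\alpha$. After $\p_\alpha$, the cardinal $\alpha$ is inaccessible, the inaccessibles below it are exactly the active ones, and $\alpha$ is prepared. Hence, by Section \ref{sec:frames}, the stage $\alpha$ forcing is ${\leq}\nu$-strategically closed for all $\nu<\alpha$ and adds a frame of height $\alpha+1$. It has size $\ell(\alpha)$, preserves $\alpha^+$, and makes $2^\alpha=\ell(\alpha)=\alpha^{++}$. So it destroys the inaccessibles in $(\alpha,\ell(\alpha)]$. The rest of the iteration is ${\leq}\ell(\alpha)$-strategically closed and does not disturb any of this.

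The poset $\p$ has size $\kappa$ and is $\kappa$-cc. If $G\subseteq\p$ is generic, then $\kappa$ is inaccessible and prepared in $V[f][G]$. Let $H\subseteq\Q(\kappa,\kappa^+)$ be generic over this model, with generic words $b_i$. Write $H_Z=H\cap\Q(Z)$. Our final model is $V[f][G][H]$. It has the required values of $2^\alpha$, and it has a frame of height $\kappa+1$ by Lemma \ref{le:generic}.

\medskip\noindent\emph{The weak $\kappa$-model.}
Fix $A\subseteq\kappa$ in the final model. By Lemma \ref{le:complete}, $A$ has a $\Q(Z)$-name of hereditary size $\kappa$ for some $Z\subseteq\kappa^+$ of size $\kappa$ in $V[f][G]$. After applying a permutation of $\kappa^+$ from that model to $H$, we may assume that $Z$ is the set of even ordinals below $\kappa$. Now choose $(M_0,U_0)$ so that $\p\in M_0[f]$, and so that $M'=M_0[f][G]$ contains this name and $V_\kappa^{V[f][G]}$. Let $N$, $\lambda$, $\pi$ and $f^*$ be as above, and note that $Z=Z_\kappa$.

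Put $N'=N[f^*][G]$. Then $N'\subseteq V[f][G]$ and $M'=\her\kappa^{N'}$. Every subset of $\lambda$ of size at most $\kappa$ in $N'$ is contained in a member of $\X$, because it is added over $N$ by forcing of size $\kappa$. Therefore
$$\Q(\lambda)^{N'}=\bigcup_{X\in\X}\Q(X),$$
and each $\Q(X)$ is computed in $N'$ as in $V[f][G]$. Renaming indices by $\pi$ is an isomorphism in $N'$ from $\Q(X)$ onto $\Q(Z_X)$. Let $\bar H$ be the set of conditions in $\Q(\lambda)^{N'}$ that $\pi$ sends into $H$.

\begin{sublemma}\label{sub:model}
The filter $\bar H$ is $N'$-generic. The set $M=\her\kappa^{N'[\bar H]}$ is the directed union of the models $M_X=M'[H_{Z_X}]$ for $X\in\X$. It is a weak $\kappa$-model containing $A$, and its height has cofinality $\mu$.
\end{sublemma}
\begin{proof}
Each $H_{Z_X}$ is $V[f][G]$-generic for $\Q(Z_X)$ by Lemma \ref{le:complete}. So $\bar H$ is the directed union of filters that are generic for the posets $\Q(X)$. By the chain condition in $N'$, any maximal antichain of $\Q(\lambda)^{N'}$ in $N'$ is contained in some $\Q(X)$, and so it meets $\bar H$.

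Similarly, any subset of $\kappa$ in $N'[\bar H]$ has a nice $\Q(X)$-name for some $X$, and $\pi$ turns this into a $\Q(Z_X)$-name in $M'$. As the elements of $M$ are coded by subsets of $\kappa$, we get $M\subseteq\bigcup_XM_X$. The reverse inclusion holds because $H_{Z_X}\in N'[\bar H]$. Finally, $A\in M_\kappa$, and $M$ has the same ordinals as $M_0$.
\end{proof}

The generic words given by $\bar H$ are $\bar b_x=b_{\pi(x)}$ for $x<\lambda$. We will construct compatible embeddings of the models $M_X$.

\begin{sublemma}\label{sub:lift}
The embedding lifts to $j:M'\to N^*$, where $N^*$ is a $\lambda$-filtered generic extension of $N'[\bar H]$ with the same subsets of $\kappa$.
\end{sublemma}
\begin{proof}
In $N[f^*]$, the cardinal $\kappa$ is active, and
$$j(\p)=\p*\bigl(\Q(\kappa,\lambda)\times\Col(\kappa^+,{<}\lambda)\bigr)*\p_\tail,$$
where $\p_\tail$ is forced to be ${\leq}\lambda$-strategically closed.

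We build an increasing sequence of $N'$-generic filters $c_n\subseteq\Col(\kappa^+,{<}\kappa_n)^{N'}$ for $n\geq1$. Let $c_0$ be trivial. Given $c_n$, the model $M_{n+1}[f][G][c_n]$ is $\kappa$-filtered and contains all subsets of $\kappa_{n+1}$ from $N'[c_n]$. The remaining part of the collapse below $\kappa_{n+1}$ is ${\leq}\kappa$-closed there, so Lemma \ref{le:diag} provides $c_{n+1}$. The full collapse is $\lambda$-cc in $N'$, so each of its maximal antichains is bounded. Thus $c=\bigcup_nc_n$ is $N'$-generic.

By Easton's lemma, $\bar H$ and $c$ are mutually generic, and $c$ adds no subsets of $\kappa$ to $N'[\bar H]$. The model $N'[\bar H\times c]$ is $\lambda$-filtered, so Lemma \ref{le:diag} gives a generic filter $G_\tail$ for $\p_\tail$. Lift $j$ by setting $j(G)=G*(\bar H\times c)*G_\tail$, and let $N^*=N[f^*][j(G)]$.
\end{proof}

In $N^*$, the cardinal $j(\kappa)$ is prepared. So $j(\Q(\kappa,\kappa))=\Q(j(\kappa),j(\kappa))^{N^*}$ is ${\leq}\lambda$-strategically closed there. By Lemma \ref{le:generic}, $T=T_{\bar H}$ is a frame of height $\kappa+1$ in $N'[\bar H]$, and hence in $N^*$. Choose a condition $r\in j(\Q(\kappa,\kappa))$ with frame $T$, support $\kappa$, and arbitrary words. By Lemma \ref{le:diag}, there is an $N^*$-generic filter $H^*$ containing $r$. The subsets of $\kappa$ in $N^*[H^*]$ are exactly those in $M$.

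For $x<\lambda$, let $\sigma(x)$ be the least $\kappa_n$ above $x$. For $X\in\X$, define $r_X$ to have frame $T$ and support $Z_X$, with the word
$$\bar b_x{}^\frown\la\bar b_{\sigma(x)}\ra$$
at the index $\pi(x)$, for each $x\in X$. Both $\pi\res X$ and $\sigma\res X$ are in $N$, and $j(Z_X)\cap\kappa=Z_X$. So $r_X$ is a condition in $j(\Q(Z_X))$.

\begin{sublemma}\label{sub:master}
For every $p\in H_{Z_X}$, we have $r_X\leq j(p)$.
\end{sublemma}
\begin{proof}
Note that $j(p)=p$. Clause (1) in the definition of the order holds by Lemma \ref{le:generic}. For $\alpha<\kappa$, clause (2) holds because $p$ has an extension in $H$ of height above $\alpha$. Suppose that $\la\pi(x_n)\mid n<\omega\ra$ is a path at $\kappa$, where each $x_n\in X$. Then $\bar b_{\sigma(x_n)}=^*\bar b_{x_{n+1}}$, and so $x_{n+1}=\sigma(x_n)$ for all $n$. It follows that the $x_n$ are cofinal in $\lambda$. This is impossible, since $X$ is bounded.
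\end{proof}

We now modify $H^*$ to contain these master conditions, in the manner of Woodin's surgery argument.

\begin{sublemma}\label{sub:surgery}
There are lifts $j_X:M_X\to N^*[H_X^*]\subseteq N^*[H^*]$ of $j$, for $X\in\X$, such that $j_X\subseteq j_{X'}$ whenever $X\subseteq X'$.
\end{sublemma}
\begin{proof}
For $q\leq r\res Z_X$ in $j(\Q(Z_X))$, define $q^X$ by changing the first $\kappa+1$ entries of each word with index in $Z_X$ to the corresponding word of $r_X$. The new words belong to $T^q$ by (F1). Such changes do not affect paths at inaccessibles above $\kappa$. Hence $q\mapsto q^X$ is an isomorphism in $N^*$ from the conditions below $r\res Z_X$ onto those below $r_X$.

By Lemma \ref{le:complete}, $H^*\cap j(\Q(Z_X))$ is $N^*$-generic. So the conditions $(q\res j(Z_X))^X$, for $q\in H^*$ with $q\leq r$, generate an $N^*$-generic filter $H_X^*$ containing $r_X$. By Lemma \ref{sub:master}, $j$ lifts to $j_X$ with $j_X(H_{Z_X})=H^*_X$.

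If $X\subseteq X'$, then $(q\res j(Z_X))^X$ is the restriction of $(q\res j(Z_{X'}))^{X'}$ to $j(Z_X)$. Thus $H^*_X\subseteq H^*_{X'}$, and by genericity $H^*_X=H^*_{X'}\cap j(\Q(Z_X))$. For a $\Q(Z_X)$-name $\tau\in M'$, both $j_X$ and $j_{X'}$ therefore send the value of $\tau$ to the value of $j(\tau)$ under $H_X^*$.
\end{proof}

Let $U$ be the set of all $B\in\Power(\kappa)^M$ such that $\kappa\in j_X(B)$ for some, or equivalently every, $X$ with $B\in M_X$. Each sequence or function in $M$ lies in a single $M_X$, so $U$ is an $M$-ultrafilter. If $\la B_\xi\mid\xi<\kappa\ra\in M_X$, then $\{\xi<\kappa\mid B_\xi\in U\}$ is computed from the image of the sequence under $j_X$. So it lies in $N^*[H^*]$, and hence in $M$. Thus $U$ is weakly amenable. The map $[g]_U\mapsto j_X(g)(\kappa)$ is well defined and preserves membership, so the ultrapower is well-founded. With Lemma \ref{sub:model}, this shows that $\kappa$ is $\mu$-cofinally Ramsey.

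If $\mu=\kappa$ and $\kappa$ is super Ramsey, we choose $M_0\prec\her\kappa$, and the next lemma finishes the proof.

\begin{sublemma}
If $M_0\prec\her\kappa^V$, then $M\prec\her\kappa^{V[f][G][H]}$.
\end{sublemma}
\begin{proof}
Since $\F*\p$ has size $\kappa$, we have $M'\prec\her\kappa^{V[f][G]}$. Work in $V[f][G]$. The poset $\Q(\kappa^+)$ is a definable subclass of $\her\kappa$. By Lemma \ref{le:complete}, every element of $\her\kappa$ in the extension has a $\Q(Z)$-name in $\her\kappa$ for some $Z$ of size $\kappa$, and atomic statements about such names are decided in these complete suborders. By induction on formulas, the forcing relation for each statement about the $\her\kappa$ of the extension is definable over $\her\kappa$.

We check the Tarski--Vaught criterion. Fix a formula $\varphi$ and a $\Q(Z_X)$-name $\tau\in M'$. By the maximal principle and the chain condition, there are $Z'\supseteq Z_X$ with $|Z'\setminus Z_X|=\kappa$ and a $\Q(Z')$-name $\rho\in\her\kappa$ such that it is forced that
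$$\her\kappa\models\exists y\,\varphi(\tau,y)\to\varphi(\tau,\rho).$$
Choose $X'\supseteq X$ in $\X$ with $|X'\setminus X|=\kappa$. Some permutation of $\kappa^+$ fixes $Z_X$ pointwise and maps $Z'$ onto $Z_{X'}$, so we may assume that $Z'=Z_{X'}$. By elementarity, there is such a $\rho$ in $M'$, and its value lies in $M_{X'}\subseteq M$.
\end{proof}
This completes the proof of the theorem.
\end{proof}

Theorem \ref{th:forcing} and Lemma \ref{le:erdos} give Theorem \ref{th:main}(4). We conclude with the exact consistency strengths.

\begin{corollary}
In each of the following pairs, the two assertions are equiconsistent over $\ZFC$. They remain so if $\kappa\not\to(\omega_1)^{<\omega}_2$ is added to the first.
\begin{itemize}
\item[(1)] Some $\kappa$ is $\omega_1$-cofinally Ramsey; there is a ${<}\omega_1$-closed Ramsey cardinal.
\item[(2)] Some $\kappa$ is $\kappa$-cofinally Ramsey; there is a strongly Ramsey cardinal.
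\item[(3)] Some $\kappa$ is cofinally super Ramsey; there is a super Ramsey cardinal.
\end{itemize}
Each of them implies that there is a transitive model of $\ZFC$ with a proper class of completely Ramsey cardinals.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{th:main}(4). For the other, suppose the first assertion of a pair holds. If there is an inner model with a measurable cardinal, then that model has a super Ramsey cardinal \cite[Theorem 1.7]{Git11}. If not, the second assertion holds in $K$ by Theorem \ref{th:K}. In either case, some inner model has a ${<}\omega_1$-closed Ramsey cardinal. That cardinal is an inaccessible limit of completely Ramsey cardinals there, as recalled in Section \ref{sec:zfc}.
\end{proof}

\end{document}
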